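\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}{\mathbf c}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{\large\bf Fixed-order Moments: Minimax Theory for Treatment Effects\\ with Weak and Overestimated Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a treatment effect can be estimated when its confounders are the $r$ latent factors of an $N\times T$ panel and only an upper bound $R\ge r$ is known. Let $\nu_1\ge\dots\ge\nu_r$ be the singular values of the loading matrix, and put $q_k=(N+T)/(T\nu_k^4)$. Suppose the panel can be split into comparable blocks with nearly uncorrelated errors. For $N\gtrsim T$, the minimax rate is $T^{-1/2}\prod_{k\le r}(1+q_k)$, capped at one. A closed-form estimator attains it without knowing $r$ or the strengths. For any aspect ratio, the rate $T^{-1/2}$ is attainable if and only if $q_r=O(1)$, and the estimator that observes the factors can be matched if and only if $q_r\to0$. When $N\asymp T$, principal component adjustment needs $\nu_r^2\gg\sqrt T$, whereas root-$T$ estimation is possible at every fixed strength, including strengths below the detection threshold. We also find the exact cost of overestimating $r$. It is zero for the estimation rate. For honest confidence intervals it is half the exponent of one additional factor, whatever the value of $R-r$.
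\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to control for unobserved confounders is to recover them from a large panel
\begin{equation}\label{eq:panel}
X=BF'+U,
\end{equation}
with loadings $B\in\R^{N\times r}$, factors $F\in\R^{T\times r}$ and idiosyncratic errors $U\in\R^{N\times T}$. The investigator extracts principal components from $X$ and adds them to a regression of an outcome on a treatment. Neither the number of factors nor their strength is known.

\citet{LTWX} showed that the number need not be known. When $N\asymp T$, principal component analysis (PCA) with any fixed working dimension $R\ge r$ gives valid $\sqrt T$ inference, provided that the eigenvalues of $B'B$ have a common order $\nu^2\gg\sqrt T\log T$. Their simulations show the normal approximation deteriorating as this condition tightens. Yet factors that strong produce large outlying eigenvalues and are easy to count. The value of $r$ is really in doubt when some factors lie near or below the noise level. In that case PCA adjustment is inconsistent for every fixed $R$ (Remark~\ref{rem:pca}).

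Two questions therefore remain. How weak can the factors be before no procedure achieves the parametric rate? What does overestimating $r$ cost when the factors cannot be counted? This paper answers both with matching upper and lower bounds.

\subsection*{Contributions}

Let $\nu_1^2\ge\dots\ge\nu_r^2>0$ be the eigenvalues of $B'B$, and define
\begin{equation}\label{eq:rate}
\tau=\sqrt{1+\frac NT},\qquad q_k=\frac{\tau^2}{\nu_k^4},\qquad
\psi=\frac1{\sqrt T}\prod_{k=1}^r(1+q_k).
\end{equation}
The strengths may be of different orders, and they may diverge, stay bounded or vanish. Our structural assumption is that the panel contains blocks whose errors are nearly uncorrelated with one another. The covariances within blocks are unknown. Some assumption of this kind is needed, since otherwise the treatment effect is identified only up to order $\nu_r^{-2}$ (Proposition~\ref{prop:nec}).

\emph{(1) The minimax rate.} For $N\gtrsim T$ and comparable blocks, the minimax rate is $\min\{1,\psi\}$ for every profile of strengths (Theorem~\ref{thm:rate}). Each factor thus carries its own multiplicative cost. One closed-form estimator attains this rate simultaneously for all $r\le R$ and all profiles. For any aspect ratio, root-$T$ estimation is possible exactly when $\nu_r^2\gtrsim\tau$.

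\emph{(2) The price of overestimation.} The estimation rate does not involve $R$. Confidence intervals do pay a price. If an interval must remain valid in the presence of further factors of strength at least $\underline\nu$, its optimal length is multiplied by $(1+\tau^2/\underline\nu^4)^{1/2}$. This holds for every fixed $R>r$ (Theorem~\ref{thm:ci}).

\emph{(3) Oracle inference.} When $\nu_r^2\gg\tau$, a split-panel version of fixed-order PCA is asymptotically equivalent to the estimator that observes $F$, and the Eicker--White standard error is valid (Theorem~\ref{thm:oracle}). No estimator has this equivalence when $\nu_r^2=O(\tau)$.

Table~\ref{tab} summarizes the case $N\asymp T$ with a common strength.

\begin{table}[ht]
\centering
\caption{Accuracy for the treatment effect when $N\asymp T$ and $\nu_1\asymp\nu_r\asymp\nu$.}\label{tab}
\begin{tabular}{lll}
\toprule
Strength & PCA adjustment & Best possible\\
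\midrule
$\nu^2\gg\sqrt T\log T$ & matches the oracle & matches the oracle\\
$1\ll\nu^2\ll\sqrt T$ & bias $\gtrsim\nu^{-2}$ & matches the oracle\\
$\nu\asymp1$ & inconsistent & $T^{-1/2}$\\
$T^{-1/(8r)}\ll\nu\ll1$ & inconsistent & $T^{-1/2}\nu^{-4r}$\\
$\nu\lesssim T^{-1/(8r)}$ & inconsistent & no uniformly consistent estimator\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Related Literature}

\emph{Overspecification and weak factors.} Inference in factor-augmented regressions was developed for strong factors by \citet{BN06} and for weaker loadings by \citet{BN23}. \citet{GP14} treat the first-order bias under strong factors. \citet{JUY} derive and correct it when $\nu_k^2\asymp N^{\alpha_k}$, under conditions that include $\alpha_r>1/2$ and $\sqrt T=O(\nu_r^2)$. These results and those of \citet{LTWX} concern diverging strengths. \citet{MW15} and \citet{AWZ} study overspecified and weak factors in panel regressions with interactive effects. That is a different problem, because its outcome and regressor vary over all $NT$ cells.

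\emph{Proxy controls.} Using one noisy measurement of a confounder as an instrument for another is classical \citep{Gri77}, and it underlies proximal causal inference \citep{MGT18}. \citet{Dea21} uses two large groups of proxies and a reduced-rank cross-moment matrix to handle an unknown number of confounders. \citet{WCY} allow many weak treatment proxies, and \citet{AM22} use sample-splitting instruments in asset pricing. Our identification argument and the estimator of Section~\ref{sec:app} belong to this tradition. What is new in that section is the necessary and sufficient condition on the strength.

\emph{Moments and paths.} \citet{KV18} estimate explained variance in high-dimensional regression by combining estimated covariance moments with a polynomial approximation. We use moments of the same type, which also underlie partial least squares \citep{Hel88}. Our polynomial is learned from the data and approximately annihilates a measure with few atoms. Such polynomials are standard in quadrature \citep{GM10} and in the method of moments for mixtures \citep{WY20}. Our lower bound expands a score along self-avoiding paths. Paths of this kind are used to construct estimators in spiked models \citep{DHS20}, and Hermite expansions give lower bounds for low-degree polynomial estimators \citep{SW22,SW25}. Here the expansion controls a total variation distance, so the bound applies to all estimators.

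\subsection*{Organization and Notation}

Section~\ref{sec:theory} gives the model, the estimator and the minimax results. Section~\ref{sec:app} treats normal inference, and Section~\ref{sec:concl} lists what remains open. The appendices contain the proofs.

We write $\lambda_k(\cdot)$ for the $k$-th largest singular value, $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\|\cdot\|_{L^p}$ for the norm of a random variable. The superscript $+$ denotes the Moore--Penrose inverse, and $P_B$ projects onto $\col(B)$. Between symmetric matrices, $\preceq$ and $\asymp$ refer to the Loewner order. The constants $c,C>0$ depend only on $R\ge1$, on the bound $K$ in the assumptions, and on the error probability $\delta$. Throughout, $K$ and $N$ exceed constants depending on $R$, and $T$ exceeds a constant depending on $(K,R,\delta)$. When $r=0$ we set $\nu_r=\infty$ and $q_r=0$.

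\section{Fixed-Order Moments: Model and Theory}\label{sec:theory}

\subsection{Factor Model Setup}

We study the instrumental-variable system of \citet{LTWX}. For $t=1,\dots,T$ we observe
\begin{equation}\label{eq:model}
\begin{aligned}
y_t&=\mu_y+\beta g_t+\rho'f_t+\eta_t, &\qquad g_t&=\mu_g+\alpha_g'f_t+\varepsilon_{g,t},\\
z_t&=\mu_z+\alpha_z'f_t+\varepsilon_{z,t}, & x_t&=Bf_t+u_t .
\end{aligned}
\end{equation}
The target is the coefficient $\beta$ on the treatment $g_t$. Taking the instrument $z_t$ equal to $g_t$ gives the least squares case. Write $\varepsilon_t=(\eta_t,\varepsilon_{g,t},\varepsilon_{z,t})'$, $\bar f_t=(1,f_t')'$ and $u_t=Ae_t$, where $A$ is an $N\times N$ matrix.

\begin{assumption}\label{ass:samp}
The processes $\{f_t\}$, $\{e_t\}$ and $\{\varepsilon_t\}$ are mutually independent, and:
\begin{enumerate}
\item[(i)] The variables $e_{i,t}$ are independent, with mean zero, variance one and $\E e_{i,t}^8\le K$. The eigenvalues of $\Sigma_e=AA'$ lie in $[1/K,K]$.
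\item[(ii)] Over any $n$ consecutive dates, $\E\|n^{-1}\sum_t\bar f_t\bar f_t'-I\|^2\le K/n$.
\item[(iii)] The vectors $\varepsilon_t$ are i.i.d.\ with mean zero, $\E\|\varepsilon_t\|^8\le K$, $\E[\eta_t\varepsilon_{z,t}]=0$ and $\E[\eta_t^2\varepsilon_{z,t}^2]\ge1/K$. The covariance $\gamma=\E[\varepsilon_{g,t}\varepsilon_{z,t}]$ satisfies $|\gamma|\ge1/K$. Also $|\beta|,\|\rho\|,\|\alpha_g\|,\|\alpha_z\|\le K$.
\end{enumerate}
\end{assumption}

Part~(ii) normalizes the factors and permits weak serial dependence. We need no regularity of the spectrum of $\Sigma_e$ and no gaps between the $\nu_k$.

Fix three known disjoint blocks of series, numbered $j=0,1,2$, each of size at least $N/4$. Let $x_{jt}$, $u_{jt}$, $B_j$ and $\Sigma_{jk}$ be the corresponding parts of $x_t$, $u_t$, $B$ and $\Sigma_e$. Put
\[
\Lambda=B'B,\qquad \Lambda_j=B_j'B_j,\qquad \varrho=\max_{j\ne k}\|\Sigma_{jk}\|.
\]

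\begin{assumption}\label{ass:block}
The matrix $B$ is deterministic of rank $r\le R$, and the blocks satisfy:
\begin{enumerate}
\item[(i)] \emph{Relevance.} $\Lambda_j\succeq\Lambda/K$ for each $j$.
\item[(ii)] \emph{Weak cross-correlation.} $\varrho\le KT^{-1/2}$.
\item[(iii)] \emph{Balance.} $\|\Lambda^{-1/2}(\Lambda_1-\Lambda_2)\Lambda^{-1/2}\|\le KT^{-1/4}$.
\end{enumerate}
\end{assumption}

Balance matters only for the exact exponent below the root-$T$ threshold. Here are three ways to obtain the blocks.
\begin{enumerate}
\item \textbf{Heteroskedastic or clustered errors.} Suppose the errors are uncorrelated across known clusters of bounded size, as when $\Sigma_e$ is diagonal. Assign the clusters to blocks independently and uniformly. Then $\varrho=0$, and a variance calculation gives $\E\|\Lambda^{-1/2}\Lambda_j\Lambda^{-1/2}-I/3\|_{\rm F}^2\le r\mathsf h$. Here $\mathsf h$ is the largest total leverage $\sum_i b_i'\Lambda^{-1}b_i$ of a cluster, with $b_i'$ the rows of $B$. With probability tending to one, (i) holds if $\mathsf h\to0$ and (iii) holds if $\mathsf h=o(T^{-1/2})$. Evenly spread loadings have $\mathsf h\asymp1/N$, and bounded loadings have $\mathsf h=O(\nu_r^{-2})$.
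\item \textbf{Covariance known up to scale.} Whiten the panel, apply a uniformly random rotation and split it into thirds. The same bound holds with $\mathsf h\asymp1/N$, for arbitrary loadings.
\item \textbf{Decaying correlation.} Suppose covariances decay geometrically along a known ordering. Then contiguous blocks separated by $C\log T$ unused series satisfy (ii).
\end{enumerate}

\begin{remark}[The limit of PCA adjustment]\label{rem:pca}
Consider a Gaussian model with one factor of strength $\nu$, $\Sigma_e=I$, $z_t=g_t$ and $\alpha_g=\rho=1$. Given $X$, the vector $F$ is Gaussian with covariance $(1+\nu^2)^{-1}I$. For any $T\times R$ matrix $\wh F$ computed from $X$, the quantity $F'(I-P_{[1_T,\wh F]})F$ therefore dominates a $\chi^2_{T-R-2}/(1+\nu^2)$ variable. The slope obtained by controlling for $\wh F$ then exceeds $\beta$ by at least $c/(1+\nu^2)-O_P(T^{-1/2})$. Better estimates of the factors cannot remove this bias.
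\end{remark}

\subsection{The Fixed-Order Moment Estimator}\label{sec:est}

Each of the four variables $w\in\{z\pm y,\ z\pm g\}$ has the form $w_t=\mu_w+\alpha_w'f_t+\varepsilon_{w,t}$. With $\sigma_w^2=\Var(\varepsilon_{w,t})$, polarization gives
\begin{equation}\label{eq:polar}
\beta=\frac{\sigma^2_{z+y}-\sigma^2_{z-y}}{\sigma^2_{z+g}-\sigma^2_{z-g}} .
\end{equation}
It is enough to estimate each $\sigma_w^2$. Divide the dates into consecutive folds $0,1,\dots,4R+2$ of length $n=\lfloor T/(4R+3)\rfloor$.

\textbf{Step 1: attenuate the strong factors.} Let $X_0$ be block $0$ on fold $0$. Let $(\wh\lambda_i,\wh v_i)$ be the eigenpairs of $X_0'X_0/n$, in decreasing order. Set
\begin{equation}\label{eq:W}
\wh d_i=\wh\lambda_i-\wh\lambda_{R+1}+\tau,\qquad
W=\frac{X_0}{\sqrt{n\tau}}\bigl(\wh d_1^{-1/2}\wh v_1,\dots,\wh d_R^{-1/2}\wh v_R\bigr).
\end{equation}
On the other folds form the controls $h_t=W'x_{0t}+\zeta_t$, where the $\zeta_t\sim\mathcal N(0,I_R)$ are generated independently. Regressing on $h_t$ reduces each $\nu_k^2$ to the order $\min\{\nu_k^2,\tau\}$. The added noise prevents it from falling further.

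\textbf{Step 2: compute moments.} Within each fold $l\ge1$, regress $w_t$, $x_{1t}$ and $x_{2t}$ on $(1,h_t)$. From the residuals, with divisor $n$, compute the variance $\wh s_l$ of $w$, the covariance vector $\wh\cc_l$ of $(x_1',x_2')'$ with $w$, and the covariance matrix of $(x_1',x_2')'$. Let $\wh S_l$ be this matrix with its two diagonal blocks set to zero. Define
\begin{equation}\label{eq:mom}
\wh m_k=\frac{\wh\cc_1'\,\wh S_2\cdots\wh S_k\,\wh\cc_{k+1}}{2\tau^k},\qquad k=1,\dots,4R+1,
\end{equation}
where the matrix product is empty for $k=1$.

\textbf{Step 3: extrapolate to order zero.} Let $\wh b\in\R^{2R}$ solve the ridge regression
\begin{equation}\label{eq:ridge}
\wh Q_w=\min_{b}\Bigl\{1+\|b\|^2+T\sum_{i=1}^{2R+1}\Bigl(\wh m_i-\sum_{k=1}^{2R}b_k\wh m_{i+k}\Bigr)^2\Bigr\},
\end{equation}
and put $\wh m_0=\sum_{k\le2R}\wh b_k\wh m_k$ and $\wh\sigma_w^2=\wh s_1-\wh m_0$.

The estimator $\wh\beta$ is the ratio \eqref{eq:polar} evaluated at the $\wh\sigma_w^2$ and truncated to the parameter range $[-K,K]$. It is set to zero if the denominator vanishes.

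The idea is as follows. The $\wh m_k$ estimate the moments of a measure with one atom per factor, or two if the blocks are unbalanced. The part of $\wh s_1$ due to the factors is the zeroth moment of that measure. Moments of a measure with few atoms obey a linear recursion, and Step~3 fits the recursion and runs it one step backward. Neither the atoms nor the weak factors have to be estimated.

\subsection{The Minimax Rate}

For a profile $\boldsymbol\nu=(\nu_1\ge\dots\ge\nu_r)$, let $\mathcal P(\boldsymbol\nu)$ be the class of models that satisfy Assumptions~\ref{ass:samp} and~\ref{ass:block} and have $\nu_k^2\le\lambda_k(B'B)\le K\nu_k^2$ for all $k\le r$. In upper bounds, $\psi$ is evaluated at the strengths of the true model. In lower bounds it is evaluated at $\boldsymbol\nu$. The two agree up to constants on $\mathcal P(\boldsymbol\nu)$.

\begin{theorem}[Minimax rate, $0\le r\le R$]\label{thm:rate}\hfill
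\begin{enumerate}
\item[(i)] \emph{Upper bound.} Under Assumptions~\ref{ass:samp} and~\ref{ass:block}, with probability at least $1-\delta$,
\[
|\wh\beta-\beta|\le C\min\Bigl\{1,\ \frac1{\sqrt T}\prod_{k=1}^r\Bigl(1+\frac{N+T}{T\nu_k^4}\Bigr)\Bigr\}=C\min\{1,\psi\}.
\]
Without Assumption~\ref{ass:block}(iii), the bound holds with the product squared.
\item[(ii)] \emph{Lower bound.} If $N\ge T/K$, then for every profile $\boldsymbol\nu$ and every estimator $\widetilde\beta$,
\[
\sup_{P\in\mathcal P(\boldsymbol\nu)}P\bigl(|\widetilde\beta-\beta|\ge c\min\{1,\psi\}\bigr)\ge\frac13 .
\]
For arbitrary $N$, the same holds with $T^{-1/2}(1+\nu_r^{-2})$ in place of $\psi$. Both bounds hold within Gaussian models that have $z_t=g_t$ and known $\Sigma_e=I$.
\end{enumerate}
\end{theorem}

The estimator in (ii) may use $r$ and $\boldsymbol\nu$, while $\wh\beta$ uses only $R$. Adapting to the number and the strengths of the factors thus costs only a constant.

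\begin{corollary}[The root-$T$ threshold]\label{cor:thr}
Along any sequence with $T\to\infty$, the rate $T^{-1/2}$ is attainable uniformly over $\mathcal P(\boldsymbol\nu)$ if and only if $\nu_r^2\gtrsim\sqrt{1+N/T}$. The same is true without the balance condition.
\end{corollary}

The threshold involves no critical constant. Take one Gaussian factor, $\Sigma_e=I$, $N/T\to\phi$ and a fixed $\nu^2<\sqrt\phi$. The leading principal direction is then asymptotically orthogonal to the loading \citep{Paul07}. Moreover, no test based on the sample eigenvalues detects the factor consistently \citep{OMH13}. The bias caused by this factor can nevertheless be removed at the parametric rate. The reason is that a confounding factor creates covariance between the panel and the regression variables, and the paths in \eqref{eq:mom} begin and end at that covariance.

\subsection{The Price of Overestimation}

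A confidence interval has to allow for factors that the data do not reveal. Fix $\underline\nu>0$ and put $\bar q=\tau^2/\underline\nu^4$. Let $\mathcal P_R(\underline\nu)$ contain all models that satisfy Assumptions~\ref{ass:samp} and~\ref{ass:block} with $0\le r\le R$ and $\nu_r\ge\underline\nu$. An interval is \emph{honest} if it has coverage at least $1-\delta$ throughout this class. Define
\[
\wh{\mathcal C}=\Bigl\{b\in[-K,K]:\ |b-\wh\beta|\le L\sqrt{(1+\bar q)/T}\ \max_w\wh Q_w\Bigr\}.
\]

\begin{theorem}[Optimal honest intervals]\label{thm:ci}\hfill
\begin{enumerate}
\item[(i)] \emph{Upper bound.} There is $L=L(K,R,\delta)$ for which $\wh{\mathcal C}$ is honest. Its coverage does not require balance. Under every model in $\mathcal P_R(\underline\nu)$, its length is at most $C\min\{1,\psi\sqrt{1+\bar q}\}$ with probability at least $1-\delta$.
\item[(ii)] \emph{Lower bound.} Let $N\ge T/K$ and $\delta\le0.1$. For every honest interval $\mathcal C$ and every profile with $r<R$ and $\nu_r\ge\underline\nu$,
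\[
\sup_{P\in\mathcal P(\boldsymbol\nu)}P\bigl(|\mathcal C|\ge c\min\{1,\psi\sqrt{1+\bar q}\}\bigr)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

Suppose that $N\gtrsim T$ and all $r$ factors have strength of order $\underline\nu$. Theorems~\ref{thm:rate} and~\ref{thm:ci} show that the optimal honest length, capped at one, has order
\[
T^{-1/2}(1+\bar q)^{r}\quad\text{if }R=r,\qquad\qquad
T^{-1/2}(1+\bar q)^{r+1/2}\quad\text{for every fixed }R>r .
\]
Overestimation is therefore free in the root-$T$ region. Below that region it has a cost, and the cost is paid only once. Letting $\underline\nu\to0$ in (ii) shows that an upper bound on $r$ alone cannot support shrinking honest intervals. A lower bound on the strength is also needed.

\section{Application to Treatment-Effect Inference}\label{sec:app}

When $q_r\to0$, a simpler estimator gives conventional normal inference. It uses only blocks $1$ and $2$.

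Split the dates into two consecutive halves, and do the following for each half. Compute the $R$ leading left singular vectors $\wh\Xi_j$ of block $j$ on the \emph{other} half. Let $X_j$ be block $j$ on the current half. Choose orthonormal bases $V_j=(v_{j1},\dots,v_{j,R+1})$ of $\col[1,X_j'\wh\Xi_j]$ with $V_2'V_1=\diag(\kappa_i)$ and $\kappa_1\ge\dots\ge\kappa_{R+1}\ge0$. The $\kappa_i$ are the canonical correlations between the two sets of components. Put
\[
\Pi=\sum_{i:\ \kappa_i>1/2}\kappa_i^{-1}v_{1i}v_{2i}' ,
\]
with $\Pi=0$ if either space has dimension below $R+1$. Let $\mathcal M$ be the $T\times T$ block-diagonal matrix formed from the two matrices $I-\Pi$. With $Y,G,Z$ the stacked outcome, treatment and instrument, define
\[
\check\beta=\frac{Z'\mathcal MY}{Z'\mathcal MG},\qquad
\check\sigma^2=\frac{T^{-1}\sum_t(\mathcal M'Z)_t^2\,\{\mathcal M(Y-\check\beta G)\}_t^2}{(Z'\mathcal MG/T)^2}.
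\]
Thus the components of block $1$ act as controls and those of block $2$ act as their instruments. Let $\wh\beta_{\rm or}$ be the oracle IV estimator, which partials out a constant and the true $F$.

\begin{theorem}[Oracle inference, $0\le r\le R$]\label{thm:oracle}
Suppose Assumptions~\ref{ass:samp} and~\ref{ass:block}(i) hold, and that as $T\to\infty$,
\[
q_r\to0,\qquad \sqrt T\,\varrho\,(\nu_r^{-2}+q_r)\to0 .
\]
Then $\sqrt T(\check\beta-\wh\beta_{\rm or})\to0$ in probability, and $\sqrt T\,\check\sigma^{-1}(\check\beta-\beta)\overset{d}{\to}\mathcal N(0,1)$.
\end{theorem}

For $N\lesssim T$, the conditions read $\nu_r\to\infty$ and $\sqrt T\varrho=o(\nu_r^2)$. With unrestricted cross-correlation they reduce to $\nu_r^2\gg\sqrt T$, which is the condition of \citet{LTWX} without the logarithm. With uncorrelated blocks, the strength may diverge arbitrarily slowly. The next result shows that neither requirement can be relaxed.

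\begin{proposition}[Necessity, $r\ge1$]\label{prop:nec}\hfill
\begin{enumerate}
\item[(i)] Let $\nu_r\ge1$ and $\varrho_0\in(0,1]$, and replace Assumption~\ref{ass:block}(ii) by $\varrho\le\varrho_0$. Then $\mathcal P(\boldsymbol\nu)$ contains two observationally equivalent models whose values of $\beta$ differ by at least $c\varrho_0/\nu_r^2$.
\item[(ii)] If $\liminf q_r>0$, no estimator satisfies $\sqrt T(\widetilde\beta-\wh\beta_{\rm or})\to0$ in probability uniformly over $\mathcal P(\boldsymbol\nu)$.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:concl}

When the panel has blocks with nearly uncorrelated errors, the quantity $q_r$ separates three regimes. If $q_r\to0$, the factors are as good as observed. If $q_r\asymp1$, the parametric rate survives but the oracle cannot be matched. If $q_r\to\infty$, each weak factor multiplies the error, and overestimating $r$ lengthens honest intervals.

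Several questions remain open. We have not determined the exact rate below the root-$T$ threshold when $N\ll T$ or when the blocks are unbalanced, although the threshold itself is sharp in both cases. The moment estimator is designed for rates, and its finite-sample performance has not been studied. The constant $L$ in Theorem~\ref{thm:ci} depends on $K$, and a data-driven calibration would be useful. Finally, we keep $R$ fixed and the idiosyncratic errors serially independent.

\appendix

\section{Preliminaries: Sample Moments and the Pilot Step}\label{app:pre}

In this appendix a fold is any set of $n\asymp T$ consecutive dates. By Assumption~\ref{ass:samp}(ii), outside an event of arbitrarily small fixed probability, every fold in use satisfies
\begin{equation}\label{eq:Fevent}
\Bigl\|\frac1n\sum_t\bar f_t\bar f_t'-I\Bigr\|\le\frac C{\sqrt T}\le\frac12 .
\end{equation}
We condition on such an $F$. Distinct folds are then independent.

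\subsection{Sample second moments}

Let $\xi_t=(\bar f_t',e_t',\zeta_t',\varepsilon_t')'$ and $\Sigma_\xi=\diag(I,\Var\varepsilon_t)$. We call $a'\Sigma_\xi b$ the \emph{reference covariance} of the linear forms $a'\xi_t$ and $b'\xi_t$. On any fold and for fixed $a,b$,
\begin{equation}\label{eq:second}
\Bigl\|\frac1n\sum_t(a'\xi_t)(b'\xi_t)-a'\Sigma_\xi b\Bigr\|_{L^4}\le\frac{C\|a\|\|b\|}{\sqrt T}.
\end{equation}
To prove this, split each form into its $\bar f_t$ part and its noise part. The product of the two $\bar f_t$ parts is controlled by \eqref{eq:Fevent}. For the other products use the Marcinkiewicz--Zygmund inequality $\|\sum_i Z_i\|_{L^p}^2\le C_p\sum_i\|Z_i\|_{L^p}^2$, valid for independent centered variables and $p\ge2$. With $p=8$, it bounds the $L^8$ norm of the noise part of $a'\xi_t$ by $C\|a\|$. With $p=4$, applied to the sum over $t$, it then gives \eqref{eq:second}.

\subsection{The pilot step}

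We use Theorem~1.1 of \citet{Ver11} in the following form. If $E$ is an $N\times n$ matrix with independent centered entries whose eighth moments are at most $K$, and $D$ is a fixed $m\times N$ matrix, then
\begin{equation}\label{eq:ver}
\E\|DE\|\le C\|D\|(\sqrt m+\sqrt n).
\end{equation}

\begin{lemma}\label{lem:pilot}
Let $X$ be block $j$ on one fold, let $\wh\Xi$ contain its $R$ leading left singular vectors, and construct $W$ from $X$ by \eqref{eq:W}. Under Assumption~\ref{ass:samp} with $r\le R$, the following hold with probability at least $1-\delta$. First, $\|W\|\le C$. Second, for every unit vector $a\in\R^r$, with $\ell=\|B_ja\|^2$, we have $\|W'B_ja\|^2\le C\ell/\tau$. Third, there is a constant $C_1$ such that $\ell\ge C_1\tau$ implies
\[
\|W'B_ja\|^2\ge\frac{c\ell}\tau,\qquad \|\wh\Xi'B_ja\|^2\ge\frac{c\ell^2}{\ell+\tau^2}.
\]
\end{lemma}

\begin{proof}
Drop the block index and write $X=BF'+U$ on the fold.

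\textbf{Step 1: the noise.} We have $U'U=E'DE$, where $E$ has columns $e_t$ and $0\preceq D\preceq KI$. Put $\lambda_*=\tr(D)/n\le C\tau^2$. Each diagonal entry of $U'U$ has mean $n\lambda_*$ and variance at most $CN$. The expected largest deviation is therefore at most $C\sqrt{Nn}$.

The off-diagonal part of $U'U$ is four times the average of $P_{\mathcal S}E'DEP_{\mathcal S^c}$ over all subsets $\mathcal S$ of the fold, where $P_{\mathcal S}$ is the coordinate projection. The two sets of columns are independent. Applying \eqref{eq:ver} to each in turn bounds the expected norm by $C\sqrt n(\sqrt N+\sqrt n)$. Also $\E\|P_BU\|_{\rm F}^2\le Krn$. By Markov's inequality we may assume
\begin{equation}\label{eq:noise}
\|U'U/n-\lambda_*I\|\le C\tau,\qquad \|P_BU\|\le C\sqrt n .
\end{equation}

\textbf{Step 2: a comparison of quadratic forms.} Let $s(v)=\|BF'v\|^2/n$. By \eqref{eq:noise}, the cross term in $\|Xv\|^2/n$ is at most $C\sqrt{s(v)}\|v\|$ in absolute value. Hence
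\[
\tfrac12s(v)-C\tau\|v\|^2\le v'(X'X/n-\lambda_*I)v\le\tfrac32s(v)+C\tau\|v\|^2 .
\]
The form $s$ has rank at most $R$, so $|\wh\lambda_i-\lambda_*|\le C\tau$ for $i>R$. Define
\[
\wh G=\tau I+\sum_{i\le R}(\wh\lambda_i-\wh\lambda_{R+1})\wh v_i\wh v_i' .
\]
Then $\wh G\succeq\tau I$ and $\|\wh G-(X'X/n-\lambda_*I)\|\le C\tau$. Consequently
\begin{equation}\label{eq:G}
v'\wh Gv\asymp s(v)+\tau\|v\|^2 .
\end{equation}
Since $\wh\lambda_i\le\wh d_i+C\tau^2$ and $\wh d_i\ge\tau\ge1$, we also get $\|W\|^2=\max_{i\le R}\wh\lambda_i/(\tau\wh d_i)\le C$.

\textbf{Step 3: the upper bound.} Put $\varphi(v)=\langle Ba,Xv\rangle/\sqrt n$ and $\mathcal V=\col(\wh v_1,\dots,\wh v_R)$. By \eqref{eq:noise} and \eqref{eq:G},
\begin{equation}\label{eq:phi}
|\varphi(v)|\le\sqrt\ell\,\{\sqrt{s(v)}+C\|v\|\}\le C(\ell\,v'\wh Gv)^{1/2}.
\end{equation}
The second claim follows, because
\begin{equation}\label{eq:var}
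\tau\|W'Ba\|^2=\sum_{i\le R}\frac{\varphi(\wh v_i)^2}{\wh d_i}=\max_{0\ne v\in\mathcal V}\frac{\varphi(v)^2}{v'\wh Gv}.
\end{equation}

\textbf{Step 4: the lower bounds.} The vector $v_0=\sqrt nF(F'F)^{-1}a$ satisfies $\|v_0\|^2\le2$, $s(v_0)=\ell$ and $\varphi(v_0)\ge\ell-C\sqrt\ell$. Let $v$ be its projection onto $\mathcal V$. Since $\wh G=\tau I$ on $\mathcal V^\perp$, \eqref{eq:phi} gives $|\varphi(v_0-v)|\le C\sqrt{\ell\tau}$. If $\ell\ge C_1\tau$ with $C_1$ large, then
\[
\varphi(v)\ge\ell/2,\qquad v'\wh Gv\le v_0'\wh Gv_0\le C\ell .
\]
Now \eqref{eq:var} gives the bound for $W$. Finally, $Xv\in\col(\wh\Xi)$ and $\|Xv\|^2/n\le C(\ell+\tau^2)$. Hence $\ell/2\le\varphi(v)\le C\|\wh\Xi'Ba\|(\ell+\tau^2)^{1/2}$.
\end{proof}

\section{Proofs for Section~\ref{sec:theory}: Upper Bounds}

\subsection{Extrapolation of moments}

\begin{lemma}\label{lem:extra}
Let $\pi$ be a finitely supported signed measure on $\R\setminus\{0\}$, with moments $m_k=\int x^kd\pi$. Suppose $|\wh m_k-m_k|\le M/\sqrt T$ for $1\le k\le4R+1$. Define $\wh Q$ and $\wh m_0$ as in \eqref{eq:ridge}. Then, with $C$ depending only on $R$ and $M$:
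\begin{enumerate}
\item[(i)] If $\pi$ has at most $2R$ atoms $x_i$, and $\mathcal A=\prod_i(1+1/|x_i|)$, then $\wh Q\le C\mathcal A^2$ and $|\wh m_0-m_0|\le C\mathcal A^2/\sqrt T$.
\item[(ii)] If $x\,d\pi(x)$ is a nonnegative measure supported on $|x|\ge x_0$, then $|\wh m_0-m_0|\le C(1+1/x_0)\wh Q/\sqrt T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Associate with $b\in\R^{2R}$ the polynomial $p(x)=1-\sum_kb_kx^k$, and write $\|p\|^2=1+\|b\|^2$. The $i$-th residual in \eqref{eq:ridge} differs from $\int x^ip\,d\pi$ by at most $C\|p\|/\sqrt T$. The polynomial $\wh p$ associated with $\wh b$ has $\|\wh p\|^2\le\wh Q$, and its residuals are at most $(\wh Q/T)^{1/2}$. Therefore
\begin{equation}\label{eq:res}
\max_{1\le i\le2R+1}\Bigl|\int x^i\wh p\,d\pi\Bigr|+\Bigl|m_0-\wh m_0-\int\wh p\,d\pi\Bigr|\le C\sqrt{\wh Q/T}.
\end{equation}

(i) The polynomial $p_*(x)=\prod_i(1-x/x_i)$ vanishes on the support of $\pi$ and has $\|p_*\|\le\mathcal A$. Evaluating the objective at its coefficients gives $\wh Q\le C\mathcal A^2$. Next, $\int\wh p\,d\pi=\int(1-p_*)\wh p\,d\pi$, and $1-p_*$ has no constant term. By \eqref{eq:res}, this integral is at most $C\mathcal A(\wh Q/T)^{1/2}$ in absolute value. This proves (i).

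(ii) Write $\int\wh p\,d\pi=\int(1-\wh p)\wh p\,d\pi+\int\wh p^{\,2}d\pi$. The sign condition gives $|\int\wh p^{\,2}d\pi|\le x_0^{-1}\int(x\wh p)\wh p\,d\pi$. Both $1-\wh p$ and $x\wh p$ have no constant term, degree at most $2R+1$ and coefficient norm at most $\wh Q^{1/2}$. Apply \eqref{eq:res} to each, and use $\wh Q\ge1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:rate}(i) and~\ref{thm:ci}(i)}

Condition on $F$ and on fold $0$, on the events in \eqref{eq:Fevent} and Lemma~\ref{lem:pilot}. Covariances below are reference covariances. Fix one of the four variables $w$.

\textbf{Step 1: the residual factor model.} The noise $W'u_{0t}+\zeta_t$ in $h_t$ has covariance $\Psi=I+W'\Sigma_{00}W$, and $I\preceq\Psi\preceq CI$. The residual from the linear projection of $f_t$ on $h_t$ has covariance
\[
\Omega=(I+B_0'W\Psi^{-1}W'B_0)^{-1}.
\]
Lemma~\ref{lem:pilot} and $\Lambda_0\asymp\Lambda$ give $\Omega^{-1}\asymp I+\Lambda/\tau$. Let $\check f_t$ be this residual multiplied by $\Omega^{-1/2}$, and let $\bar h_t$ be $(1,h_t')'$ standardized. Up to linear functions of $\bar h_t$, which the regressions remove exactly,
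\begin{equation}\label{eq:resid}
x_{jt}=\check B_j\check f_t+u_{jt}\quad(j=1,2),\qquad w_t=\check\alpha'\check f_t+\varepsilon_{w,t},
\end{equation}
where $\check B_j=B_j\Omega^{1/2}$ and $\check\alpha=\Omega^{1/2}\alpha_w$. Note that $\|\check\alpha\|\le C$. Put $\check\Lambda_j=\check B_j'\check B_j$. The minimax characterization of generalized eigenvalues gives $\lambda_k(\check\Lambda_j)\asymp\nu_k^2/(1+\nu_k^2/\tau)$. Define
\[
S=\begin{pmatrix}0&\check B_1\check B_2'\\ \check B_2\check B_1'&0\end{pmatrix},\qquad
\cc=\begin{pmatrix}\check B_1\check\alpha\\ \check B_2\check\alpha\end{pmatrix}.
\]
The nonzero eigenvalues of $S$ are $\pm s_1,\dots,\pm s_r$, where $s_k^2=\lambda_k(\check\Lambda_1^{1/2}\check\Lambda_2\check\Lambda_1^{1/2})$. Since $\check\Lambda_1\asymp\check\Lambda_2$, we have $s_k\asymp\lambda_k(\check\Lambda_1)$. Thus
\begin{equation}\label{eq:atoms}
\|\check B_j\|^2\le C\tau,\qquad s_k\le C\tau,\qquad 1+\tau/s_k\asymp\sqrt{1+q_k}.
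\end{equation}

\textbf{Step 2: errors within one fold.} Let $\Gamma=I+\diag(\check B_1\check B_1',\check B_2\check B_2')$ and $|a|_\Gamma^2=a'\Gamma a$. The coordinates of $(\bar h_t,\check f_t)$ are orthonormal linear forms in $\xi_t$ with coefficient vectors of unit length. Each has the form $a_1'\bar f_t+a_2'(W'u_{0t}+\zeta_t)$ with $\|a_2\|\le1$. Its covariance with $a'u_{jt}$, for $j=1,2$, is therefore at most $C\varrho\|a\|\le C\|a\|/\sqrt T$.

By \eqref{eq:second}, the sample second-moment matrix $\wh\Sigma_{hh}$ of $\bar h_t$ satisfies $\wh\Sigma_{hh}\succeq I/2$ with probability $1-O(T^{-2})$. On a fold where this fails, replace $(\wh S_l,\wh\cc_l,\wh s_l)$ by $(S,\cc,\|\check\alpha\|^2+\sigma_w^2)$ for the analysis. This preserves independence across folds and changes the estimator with probability $O(T^{-2})$.

The residual sample covariance of two forms in \eqref{eq:resid} is their sample second moment minus $\wh a'\wh\Sigma_{hh}^{-1}\wh a_*$. Here $\wh a$ and $\wh a_*$ are their sample moments with $\bar h_t$. By \eqref{eq:second} and the covariance bound above, each of these vectors has $L^4$ norm at most $CT^{-1/2}$ times the length of the coefficient vector of its form. Applying \eqref{eq:second} also to the second moment itself, we obtain for fixed $a,b$
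\begin{equation}\label{eq:fold}
\|a'(\wh S_l-S)b\|_{L^2}\le\frac{C|a|_\Gamma|b|_\Gamma}{\sqrt T},\qquad
\|a'(\wh\cc_l-\cc)\|_{L^2}\le\frac{C|a|_\Gamma}{\sqrt T},
\end{equation}
and $\|\wh s_1-\|\check\alpha\|^2-\sigma_w^2\|_{L^2}\le C/\sqrt T$.

\textbf{Step 3: errors in the moments.} By \eqref{eq:atoms},
\[
|Sb|_\Gamma\le C\sqrt\tau\|Sb\|\le C\tau|b|_\Gamma,\qquad |\cc|_\Gamma\le C\tau,\qquad \tr\Gamma^2\le N+C\tau^2\le CT\tau^2 .
\]
Apply \eqref{eq:fold} with $a$ ranging over an eigenbasis of $\Gamma$. This gives $\E|(\wh S_l-S)b|_\Gamma^2\le C|b|_\Gamma^2\tr(\Gamma^2)/T$, and likewise for $\wh\cc_l-\cc$. Hence
\begin{equation}\label{eq:growth}
\E|\wh S_lb|_\Gamma^2\le C\tau^2|b|_\Gamma^2,\qquad \E|\wh\cc_l|_\Gamma^2\le C\tau^2 .
\end{equation}
Let $m_k=\cc'S^{k-1}\cc/(2\tau^k)$. Write $2\tau^k(\wh m_k-m_k)$ as a telescoping sum of $k+1$ terms. The $l$-th term has population factors to the left of position $l$, the error of fold $l$ at position $l$, and sample factors to the right. Condition on the later folds and apply \eqref{eq:fold}. By independence and \eqref{eq:growth}, each of the other $k$ factors contributes at most $C\tau$. Thus
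\begin{equation}\label{eq:merr}
\|\wh m_k-m_k\|_{L^2}\le C/\sqrt T,\qquad 1\le k\le4R+1 .
\end{equation}

\textbf{Step 4: the spectral measure.} Let $\pi$ place mass $(\cc'o)^2/(2s)$ at $s/\tau$ for each pair $(s,o)$ with $s\ne0$ in an orthonormal eigendecomposition of $S$. Then $x\,d\pi\ge0$. The vector $b$ with blocks $\check B_j\check\Lambda_j^{-1}\check\alpha$ satisfies $Sb=\cc$ and $\cc'b=2\|\check\alpha\|^2$. Hence $\pi$ has the moments $m_k$ for $k\ge1$, and
\[
m_0=\pi(\R)=\tfrac12\cc'S^+\cc=\|\check\alpha\|^2 .
\]
By \eqref{eq:merr} and Markov's inequality, the hypothesis of Lemma~\ref{lem:extra} holds with the required probability. The measure has at most $2r$ atoms. Lemma~\ref{lem:extra} and \eqref{eq:atoms} give
\begin{equation}\label{eq:two}
|\wh\sigma_w^2-\sigma_w^2|\le\frac C{\sqrt T}\prod_{k\le r}(1+q_k)^2,\qquad
|\wh\sigma_w^2-\sigma_w^2|\le C\sqrt{\frac{1+q_r}T}\,\wh Q_w .
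\end{equation}
Balance has not been used so far.

\textbf{Step 5: balanced blocks.} Under Assumption~\ref{ass:block}(iii), $(1+\epsilon)^{-1}\check\Lambda_1\preceq\check\Lambda_2\preceq(1+\epsilon)\check\Lambda_1$ with $\epsilon=K^2T^{-1/4}$. Let
\[
\Theta=\check\Lambda_1^{1/2}(\check\Lambda_1^{1/2}\check\Lambda_2\check\Lambda_1^{1/2})^{-1/2}\check\Lambda_1^{1/2}.
\]
This is the unique positive definite solution of $\Theta\check\Lambda_2\Theta=\check\Lambda_1$, so exchanging the blocks replaces it by $\Theta^{-1}$. By operator monotonicity of the square root, its eigenvalues lie between $(1+\epsilon)^{-1/2}$ and $(1+\epsilon)^{1/2}$. Since $S^2=\diag(\check B_1\check\Lambda_2\check B_1',\check B_2\check\Lambda_1\check B_2')$,
\[
|\pi|(\R)=\tfrac12\cc'\{(S^2)^{1/2}\}^+\cc=\tfrac12\check\alpha'(\Theta+\Theta^{-1})\check\alpha .
\]
The negative part of $\pi$ therefore has mass $\frac14\check\alpha'(\Theta+\Theta^{-1}-2I)\check\alpha\le C\epsilon^2\le C/\sqrt T$. The support of $\pi$ is bounded by a constant, so deleting this part changes $m_0,\dots,m_{4R+1}$ by at most $C/\sqrt T$. Apply Lemma~\ref{lem:extra}(i) to the positive part, whose atoms are among $s_1/\tau,\dots,s_r/\tau$. This yields
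\begin{equation}\label{eq:bal}
|\wh\sigma_w^2-\sigma_w^2|\le C\psi,\qquad \wh Q_w\le C\sqrt T\,\psi .
\end{equation}

\textbf{Step 6: the ratio.} Put $\Delta=\max_w|\wh\sigma_w^2-\sigma_w^2|$. The denominator of \eqref{eq:polar} is $4\gamma$, so $|\wh\beta-\beta|\le C\Delta$ when $\Delta\le|\gamma|$. Truncation gives $|\wh\beta-\beta|\le2K$ always. Hence $|\wh\beta-\beta|\le C\min\{1,\Delta\}$. Theorem~\ref{thm:rate}(i) follows from \eqref{eq:bal} and the first bound in \eqref{eq:two}. In Theorem~\ref{thm:ci}(i), coverage follows from the second bound in \eqref{eq:two} because $q_r\le\bar q$. The length bound follows from \eqref{eq:bal}. \qed

\section{Proofs for Section~\ref{sec:theory}: Lower Bounds}\label{app:low}

\subsection{A chain of Gaussian factors}\label{app:chain}

All variables in this appendix are Gaussian and i.i.d.\ over time given the loadings, and $\Sigma_e=I$.

\emph{The regression.} Let $w_t=\alpha'f_t+\varepsilon_{w,t}$ have variance one. Let $y_t\sim\mathcal N(0,1)$ be independent of $(w_t,f_t,u_t)$, and set $g_t=z_t=y_t+w_t$. Then \eqref{eq:model} holds with
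\begin{equation}\label{eq:embed}
\beta=\frac1{1+\sigma_w^2},\qquad \varepsilon_{g,t}=y_t+\varepsilon_{w,t},\qquad \eta_t=y_t-\beta\varepsilon_{g,t},\qquad \rho=-\beta\alpha .
\end{equation}
Here $\gamma=1+\sigma_w^2$ and $\E[\eta_t^2\varepsilon_{z,t}^2]=\sigma_w^2$. Only $(w,X)$ carries information about the parameters.

\emph{The blocks.} Put $\bar N=\lfloor N/4\rfloor$. Given an $\bar N\times r$ matrix $\bar B$, place a copy of $\bar B/\sqrt3$ in each block and zeros elsewhere. Then $\Lambda_j=\Lambda/3$ and $\Lambda=\bar B'\bar B$. The sum of the three corresponding subpanels, divided by $\sqrt3$, is $\bar X=\bar BF'+\bar U$ with standard Gaussian $\bar U$. The orthogonal remainder of $X$ is independent noise and can be ignored.

\emph{The prior.} Let $\chi_0,\chi_2,\dots,\chi_{2s}\in\R^T$ and $\chi_1,\chi_3,\dots,\chi_{2s-1}\in\R^{\bar N}$ be independent standard Gaussian vectors. For weights $a_1,\dots,a_{2s}\ge0$, set
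\begin{equation}\label{eq:chain}
w=\chi_0,\qquad \bar X=\bar U+\sum_{i=1}^s\chi_{2i-1}(a_{2i-1}\chi_{2i-2}+a_{2i}\chi_{2i})' .
\end{equation}
The weight $a_k$ links $\chi_{k-1}$ to $\chi_k$. Given the odd-numbered vectors, this is a factor model. Integrating them out gives a mixture law $\mathbb P_a$ for $(w,\bar X)$.

Assign $s$ of the strengths in the profile, denoted $\nu_{(1)},\dots,\nu_{(s)}$, to the chain. Put $\theta_i=4\nu_{(i)}/\sqrt{\bar N}$. Call the weights \emph{admissible} if $a_{2i-1}\le\theta_i/2$ and $\theta_i\le a_{2i}\le2\theta_i$. The \emph{baseline} weights are $a_{2i-1}=\theta_i/2$ and $a_{2i}=\theta_i$. For each remaining strength $\nu_k$, add to $\bar X$ the outer product of two new independent standard Gaussian vectors, multiplied by $4\nu_k/\sqrt{\bar N}$. These terms are independent of the chain and have the same law under the hypotheses we compare. They cannot increase any total variation distance.

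For admissible weights, the $s\times(s+1)$ bidiagonal coefficient matrix in \eqref{eq:chain} equals $\diag(\theta_i)H$, where $H$ has singular values in $[1/2,5/2]$. After the factors are standardized, the chain has loadings $(\chi_1,\dots,\chi_{2s-1})\diag(\theta_i)(HH')^{1/2}$. With prior probability at least $0.99$, the Gaussian matrix of all loading vectors has singular values in $[\sqrt{\bar N}/2,2\sqrt{\bar N}]$. Then $\nu_k\le\lambda_k(\bar B)\le20\nu_k$ for all $k$.

The residual variance $\sigma_w^2$ is the squared first coordinate of the unit null vector of $H$. Solving for that vector gives
\begin{equation}\label{eq:null}
\sigma_w^{-2}=1+\sum_{i=1}^s\prod_{j\le i}\Bigl(\frac{a_{2j-1}}{a_{2j}}\Bigr)^2\in[1,4/3].
\end{equation}
So the model belongs to $\mathcal P(\boldsymbol\nu)$ with prior probability at least $0.99$, and $\beta$ depends only on the weights. A change of order $h$ in \eqref{eq:null} changes $\beta$ by order $h$.

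\subsection{Information along the chain}

By \eqref{eq:null}, the far end of the chain affects $\beta$ at constant order. The next lemma shows that information about it is attenuated at every link.

\begin{lemma}\label{lem:chain}
Put $D=\max\{T,\sqrt{\bar NT}\}$ and $t_j=a_j^2\sqrt{\bar NT}$. Suppose the weight vectors $a$ and $\widetilde a$ differ only in coordinate $k$, and all their entries are at most $\sqrt{\epsilon/D}$, where $\epsilon\le1/16$. Then, for an absolute constant $C_0$,
\[
\mathrm{TV}(\mathbb P_a,\mathbb P_{\widetilde a})\le C_0\,4^k\sqrt T\,t_1\cdots t_{k-1}\,|t_k-\widetilde t_k|+C_0\sqrt\epsilon .
\]
\end{lemma}

\begin{proof}
Call the $\bar N$ row indices and the $T$ column indices \emph{sites}. For sites $v,v'$ of opposite kinds, let $U_{vv'}=U_{v'v}$ be the corresponding entry of $\bar U$. A \emph{path} of length $l\ge1$ is a sequence of distinct sites $v_0,\dots,v_l$ of alternating kinds. When $l$ and $i-j$ have the same parity, define
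\[
Z_l(i,j)=\sum\chi_i(v_0)\,U_{v_0v_1}\cdots U_{v_{l-1}v_l}\,\chi_j(v_l).
\]
The sum runs over paths whose endpoints index $\chi_i$ and $\chi_j$. Note that $Z_l(i,j)=Z_l(j,i)$. Write $Z\equiv Z'$ if the two variables have the same conditional expectation given $(\chi_0,\bar X)$. For adjacent indices $i,i'\in\{0,\dots,2s\}$, put $a_{ii'}=a_{\max(i,i')}$.

\textbf{Step 1: the score.} Differentiating the Gaussian mixture density shows that the score for $a_k$ is $\E[Z_1(k-1,k)\mid\chi_0,\bar X]$. The total variation distance is at most the integral of the $L^2$ norm of this score over the interval between $a_k$ and $\widetilde a_k$. Conditional expectation contracts $L^2$, so it suffices to find a small random variable equivalent to $Z_1(k-1,k)$.

\textbf{Step 2: extending a path.} Let $i\ge1$, and let $G$ be a polynomial in $(\chi,\bar U)$ that does not involve $\chi_i(v)$. For a smooth compactly supported function $\Phi$ of $(\chi_0,\bar X)$, the chain rule gives
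\[
\frac{\partial\Phi}{\partial\chi_i(v)}=\sum_{i'=i\pm1}a_{ii'}\sum_{v'}\chi_{i'}(v')\frac{\partial\Phi}{\partial U_{vv'}},
\]
where $i'=2s+1$ is omitted. In $\E[\chi_i(v)G\Phi]$, integrate by parts first in $\chi_i(v)$ and then in $U_{vv'}$. Since $\Phi$ is arbitrary,
\[
\chi_i(v)G\equiv\sum_{i'=i\pm1}a_{ii'}\sum_{v'}\chi_{i'}(v')\Bigl(U_{vv'}G-\frac{\partial G}{\partial U_{vv'}}\Bigr).
\]
Apply this to each term of $Z_l(i,j)$, with $v=v_0$. There are three cases.
\begin{itemize}
\item If $v'$ is not on the path, the path grows by one edge.
\item If $v'=v_1$, the factor $U_{v_0v_1}$ becomes $U_{v_0v_1}^2-1$.
\item If $v'=v_p$ with $p\ge3$ odd, a new factor $U_{v_0v_p}$ closes a cycle.
\end{itemize}
Collect the last two cases in a remainder $\mathcal R_l(i',j)$. We obtain
\begin{equation}\label{eq:rec}
Z_l(i,j)\equiv\sum_{i'=i\pm1}a_{ii'}\{Z_{l+1}(i',j)+\mathcal R_l(i',j)\},\qquad i\ge1 .
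\end{equation}

\textbf{Step 3: norms.} Every summand above is a product of two coordinates of $\chi$ and of Hermite polynomials in distinct entries of $\bar U$. Two summands are orthogonal unless their edge multigraphs coincide. Each has second moment at most $6$.

Suppose $j$ is even, so that $v_l$ is a column site. The number of paths is at most $T(\bar NT)^{l/2}$ for even $l$ and $(\bar NT)^{(l+1)/2}$ for odd $l$. Both numbers are at most $D^{l+1}$. For fixed $p$, a multigraph in $\mathcal R_l$ is a cycle or a double edge with a tail, possibly empty. It arises from at most $2(l+1)$ paths. Summing over $p$ by the triangle inequality gives the first bound below. For the second, note that a path is determined by its edges up to reversal:
\begin{equation}\label{eq:norms}
\|\mathcal R_l(i',j)\|_{L^2}\le4(l+1)^{3/2}D^{(l+1)/2},\qquad
\|Z_l(0,0)\|_{L^2}\le\sqrt{2T}\,(\bar NT)^{l/4}.
\end{equation}

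\textbf{Step 4: iteration.} One index of $Z_1(k-1,k)$ is odd. Apply \eqref{eq:rec} repeatedly at that end until its index reaches $0$. Then do the same at the other end. The end held fixed always has an even index, so \eqref{eq:norms} applies to every remainder. The expansion is finite because there are no paths of length $\bar N+T$.

Put $\bar a=\sqrt{\epsilon/D}$. Each step has at most two branches, each of weight at most $\bar a$. The remainders therefore have total $L^2$ norm at most
\[
\sum_{l\ge1}(2\bar a)^l\,4(l+1)^{3/2}D^{(l+1)/2}=4\sqrt D\sum_{l\ge1}(2\sqrt\epsilon)^l(l+1)^{3/2}\le C'\sqrt D,
\]
where $C'$ is absolute.

The other terms are multiples of $Z_l(0,0)$. To produce one, the two indices must walk from $k-1$ and $k$ to $0$ in $l-1$ steps altogether. They use each of $a_1,\dots,a_{k-1}$ at least twice and $a_k$ at least once. Hence $l\ge2k$, and the coefficient of $Z_l(0,0)$ is at most $2^{l-1}\bar a^{\,l-2k}a_k\prod_{j<k}a_j^2$. Since $2\bar a(\bar NT)^{1/4}\le1/2$, summing over $l$ with \eqref{eq:norms} bounds the $L^2$ norm of the score by
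\[
4^k\sqrt{2T}\;t_1\cdots t_{k-1}\;a_k\sqrt{\bar NT}+C'\sqrt D .
\]
Integrate over $a_k$, and use $\sqrt D\,|a_k-\widetilde a_k|\le\sqrt\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(ii) and Corollary~\ref{cor:thr}}

Suppose two priors each give mass at least $0.99$ to $\mathcal P(\boldsymbol\nu)$, their values of $\beta$ differ by $\Delta$, and their mixtures are within $0.1$ in total variation. By Le Cam's two-point argument, every estimator errs by at least $\Delta/2$ with probability at least $0.44$ under some model in the class. We construct such pairs.

\textbf{Step 1: parametric bounds.} Take a Gaussian model with $z_t=g_t$ and $\alpha_g=\rho=0$, and vary only $\beta$. This gives a pair with $\Delta=c/\sqrt T$.

If $r\ge1$, put only the weakest factor in the chain. Compare the baseline with $a_2=(1+h)\theta_1$, where $h\le1$. By \eqref{eq:null}, $\Delta\asymp h$. Given $\chi_1$ and $w$, the two laws of a column of $\bar X$ differ in one variance. The relative difference is at most $3h\min\{1,\theta_1^2\|\chi_1\|^2\}$. The Kullback--Leibler divergence is thus at most $CTh^2\min\{1,\nu_r^4\}$. By Pinsker's inequality we may take $h=c\min\{1,T^{-1/2}(1+\nu_r^{-2})\}$. This proves the bound for arbitrary $N$.

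\textbf{Step 2: the product bound.} Let $N\ge T/K$. Then $D\asymp\sqrt{\bar NT}$ and $\theta_i^2\sqrt{\bar NT}\asymp q_{(i)}^{-1/2}$, where $q_{(i)}=\tau^2/\nu_{(i)}^4$. Fix $\epsilon\le1/16$ with $C_0\sqrt\epsilon\le0.02$. There is a constant $q_*\ge1$ such that admissible weights satisfy the size condition of Lemma~\ref{lem:chain} whenever all $q_{(i)}\ge q_*$.

Put into the chain exactly the $s$ factors with $q_k\ge q_*$. Then $\psi\asymp T^{-1/2}\prod_{i\le s}q_{(i)}$. If $s=0$, Step~1 suffices. Otherwise compare the baseline with $a_{2s}=(1+h)\theta_s$. Again $\Delta\asymp h$, and Lemma~\ref{lem:chain} with $k=2s$ gives
\[
\mathrm{TV}\le Ch\sqrt T\prod_{i\le s}q_{(i)}^{-1}+0.02\le Ch/\psi+0.02 .
\]
Take $h=c\min\{1,\psi\}$. This proves Theorem~\ref{thm:rate}(ii).

\textbf{Step 3: the corollary.} If $q_r=O(1)$, all $q_k$ are bounded and Theorem~\ref{thm:rate}(i) applies, with or without balance. Suppose instead that $q_r\to\infty$ along a subsequence. When $N\ge T$ we have $\sqrt T\psi\ge q_r$, and when $N<T$ we have $\nu_r^{-4}\ge q_r/2$. In both cases the lower bound is of larger order than $T^{-1/2}$. \qed

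\subsection{Proof of Theorem~\ref{thm:ci}(ii)}

Suppose one prior gives mass at least $0.99$ to $\mathcal P(\boldsymbol\nu)$ and another gives mass at least $0.99$ to $\mathcal P_R(\underline\nu)$. Suppose their mixtures are within $0.1$ in total variation. Under the first mixture, an honest interval contains both values of $\beta$ with probability at least $1-2(\delta+0.01)-0.1\ge0.68$. It therefore suffices to find such a pair with $\Delta\ge c\min\{1,\psi\sqrt{1+\bar q}\}$.

If $\bar q<q_*$, then $\psi\sqrt{1+\bar q}\asymp T^{-1/2}$, and the first parametric pair above works. Otherwise start from the baseline chain of Step~2 above, allowing $s=0$. Append a factor with $\theta_{s+1}=4\underline\nu/\sqrt{\bar N}$, which is permitted because $r<R$. We do this in two moves.

First raise $a_{2s+2}$ from $0$ to $\theta_{s+1}$, keeping $a_{2s+1}=0$. The leading term in Lemma~\ref{lem:chain} vanishes because $t_{2s+1}=0$, so this move costs at most $0.02$. Then raise $a_{2s+1}$ from $0$ to $\sqrt h\,\theta_{s+1}/2$. This move costs at most $Ch/(\psi\sqrt{\bar q})+0.02$, and it increases \eqref{eq:null} by $4^{-s-1}h$. Take $h=c\min\{1,\psi\sqrt{\bar q}\}$. \qed

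\section{Proofs for Section~\ref{sec:app}}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Put $\omega=\nu_r^{-2}+q_r$ and $\varsigma=T^{-1/2}+\varrho$. The hypotheses give $\omega\to0$ and $\sqrt T\omega\varsigma\to0$, and $\varsigma$ is bounded. Fix one half, with $n$ dates, and write $M=I-\Pi$. Condition on $F$ and on the panel in the other half. In Steps~1 and~2, all matrices are restricted to the current half. Terms involving $F$ are absent when $r=0$.

\textbf{Step 1: two measurements of the factors.} Since $\nu_r^2/\tau\to\infty$, Lemma~\ref{lem:pilot} shows that $C_j=\wh\Xi_j'B_j$ satisfies $C_j'C_j\succeq(c/\omega)I$. Hence $\Theta_j=\wh\Xi_jC_j(C_j'C_j)^{-1}$ has $B_j'\Theta_j=I$ and $\|\Theta_j\|^2\le C\omega$. With $E_j=U_j'\Theta_j$, there is a matrix $D_j$ such that
\begin{equation}\label{eq:meas}
F+E_j=X_j'\Theta_j=V_jD_j .
\end{equation}
Let $\bar h_{jt}$ be $(1,x_{jt}'\wh\Xi_j)'$ standardized by its reference covariance, which is at least $I/K$. By \eqref{eq:second}, the rows of $\sqrt nV_j$ are the images of the $\bar h_{jt}$ under a matrix of norm $O_P(1)$.

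The reference covariance between $\bar h_{1t}$ and $\bar h_{2t}$ is within $C\varrho$ of a matrix of rank at most $r+1$. For $j\ne k$, the reference covariance of $\Theta_j'u_{jt}$ is $O(\varrho\sqrt\omega)$ with $\bar h_{kt}$ and $O(\varrho\omega)$ with $\Theta_k'u_{kt}$. Thus \eqref{eq:second} gives
\begin{equation}\label{eq:orders}
\begin{gathered}
\kappa_i=O_P(\varsigma)\ \ (i>r+1),\qquad \|E_j\|=O_P(\sqrt{T\omega}),\\
\|V_2'E_1\|+\|V_1'E_2\|=O_P(\varsigma\sqrt{T\omega}),\qquad \|E_2'E_1\|=O_P(\varsigma T\omega).
\end{gathered}
\end{equation}
The two column spaces contain the $(r+1)$-dimensional subspaces $\col[1,F+E_j]$, and the angle between these tends to zero. Hence $\kappa_{r+1}\to1$ in probability. With probability tending to one, the discarded set $\mathcal S=\{i:\kappa_i\le1/2\}$ contains only indices above $r+1$.

\textbf{Step 2: the remaining confounding.} We have $\|\Pi\|\le2$. For retained indices, $Mv_{1i}=0$ and $v_{2i}'M=0$. For $i\in\mathcal S$, $Mv_{1i}=v_{1i}$ and $v_{2i}'M=v_{2i}'$. The constant vector lies in both column spaces, so both $M$ and $M'$ annihilate it.

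Let $d_{ji}$ be row $i$ of $D_j$. Multiply $V_1D_1-V_2D_2=E_1-E_2$ by $v_{1i}'$ and by $v_{2i}'$. This shows that $d_{1i}-\kappa_id_{2i}$ and $\kappa_id_{1i}-d_{2i}$ are $O_P(\sqrt{T\omega})$. For $i\in\mathcal S$ we can solve these two relations and obtain $\|d_{ji}\|=O_P(\sqrt{T\omega})$. By \eqref{eq:meas},
\begin{equation}\label{eq:MF}
MF=\sum_{i\in\mathcal S}v_{1i}d_{1i}-E_1+\Pi E_1,
\end{equation}
and there is a symmetric formula for $M'F$. Both have norm $O_P(\sqrt{T\omega})$. Moreover,
\[
F'MF=\sum_{i\in\mathcal S}\bigl(\kappa_id_{2i}'d_{1i}-d_{2i}'v_{2i}'E_1-E_2'v_{1i}d_{1i}\bigr)+E_2'E_1-E_2'\Pi E_1 .
\]
By \eqref{eq:orders}, this is $O_P(\varsigma T\omega)=o_P(\sqrt T)$.

\textbf{Step 3: asymptotic distribution.} Put $\varepsilon_y=\beta\varepsilon_g+\eta$, and let $a,b\in\{y,g,z\}$. The regression errors are independent of $(F,U)$. Hence $\varepsilon_a'\Pi\varepsilon_b=O_P(1)$, while $\varepsilon_a'MF$ and $F'M\varepsilon_b$ are $O_P(\sqrt{T\omega})$. Adding the two halves gives
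\[
Z'\mathcal MG=\varepsilon_z'\varepsilon_g+o_P(\sqrt T),\qquad Z'\mathcal M(Y-\beta G)=\varepsilon_z'\eta+o_P(\sqrt T).
\]
Thus $\sqrt T(\check\beta-\beta)=\gamma^{-1}T^{-1/2}\varepsilon_z'\eta+o_P(1)$. The oracle has the same expansion, because $\varepsilon_a'P_{[1_T,F]}\varepsilon_b=O_P(1)$. Lyapunov's theorem gives asymptotic normality with variance $\gamma^{-2}\E[\varepsilon_{z,t}^2\eta_t^2]$.

\textbf{Step 4: the standard error.} By \eqref{eq:MF}, on each half
\[
MG-\varepsilon_g=-E_1\alpha_g+V_1b,\qquad \|b\|=O_P(1+\sqrt{T\omega})=o_P(\sqrt T).
\]
The average fourth power of the entries of $E_1\alpha_g$ is $O_P(\omega^2)$. Assumption~\ref{ass:samp}(ii) with $n=1$ bounds $\E\|f_t\|^4$, so $n^{-1}\sum_t\|\bar h_{1t}\|^4=O_P(1)$. The average fourth power of the entries of $V_1b$ is therefore $O_P(\|b\|^4/T^2)=o_P(1)$.

The same argument applies to $MY-\varepsilon_y$ and $M'Z-\varepsilon_z$. Hence $\mathcal M'Z$ and $\mathcal M(Y-\check\beta G)$ converge to $\varepsilon_z$ and $\eta$ in the empirical $L^4$ norm. H\"older's inequality and the law of large numbers give $\check\sigma^2=\gamma^{-2}\E[\varepsilon_{z,t}^2\eta_t^2]+o_P(1)$. \qed

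\subsection{Proof of Proposition~\ref{prop:nec}}

We use the regression and the blocks of Appendix~\ref{app:chain}.

\textbf{Claim (i).} Let $B$ have orthogonal columns of norms $\nu_k$, and let $b$ be its last column. Let $w_t$ load only on the last factor, with coefficient $\alpha>0$. Put $h=\varrho_0/\nu_r^2\le1$.

In the first model take $\Sigma_e=I+hbb'$ and $\alpha^2=1/2$, so that $\varrho\le\varrho_0$. In the second take $\Sigma_e=I$, replace $b$ by $\sqrt{1+h}\,b$, and take $\alpha^2=1/(2+2h)$. The Gaussian vector $(w_t,x_t)$ has the same covariance in both models. The values of $\sigma_w^2=1-\alpha^2$ differ by at least $h/4$, and \eqref{eq:embed} gives the claim.

\textbf{Claim (ii).} Put only the weakest factor in the chain, with baseline weights. Its contribution to $\bar X$ is $\chi_1v'$, where $v=\theta_1(\chi_0/2+\chi_2)$. Let $\mathbb Q$ be the joint law of the data, $\chi_2$ and the other factors, with the loadings integrated out. Let $\mathbb Q_h$ be its image under the map that replaces $\chi_2$ by $(1+h)\chi_2$ and leaves everything else unchanged. Write $\widetilde v=v+h\theta_1\chi_2$, with $0<h\le1$.

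Apply the chain rule to the Kullback--Leibler divergence of $\mathbb Q_h$ from $\mathbb Q$. The marginal of $\chi_2$ contributes at most $Th^2$. The conditional law of the panel contributes at most the expected divergence between the laws of $\chi_1v'+\bar U$ and $\chi_1\widetilde v'+\bar U$, given $v$ and $\widetilde v$. We bound this in two ways. Conditioning on $\chi_1$ gives $CTh^2\nu_r^2$. Alternatively, the rows are i.i.d.\ Gaussian with covariances $I+vv'$ and $I+\widetilde v\widetilde v'$, which gives
\[
\tfrac12\bar N\,\E\|vv'-\widetilde v\widetilde v'\|_{\rm F}^2\le CTh^2\,\nu_r^4T/N .
\]
Since $q_r$ is bounded away from zero, $\min\{\nu_r^2,\nu_r^4T/N\}$ is bounded. Hence $\mathrm{TV}(\mathbb Q,\mathbb Q_h)\le1/4$ for $h=c_1/\sqrt T$ and a small constant $c_1>0$.

After the replacement, the oracle estimator equals $\Phi(\wh\Sigma,h)$. Here $\Phi$ is smooth near $(I,0)$, and $\wh\Sigma\to I$ is the sample covariance of $y$, $\chi_0$, $\chi_2$ and the other factors. By \eqref{eq:embed} and \eqref{eq:null}, $\partial_h\Phi(I,0)\ne0$. So there is $c_2>0$ with $|\Phi(\wh\Sigma,h)-\Phi(\wh\Sigma,0)|>2c_2h$ with probability tending to one.

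Suppose $\widetilde\beta$ matched the oracle uniformly. The event $\{|\widetilde\beta-\wh\beta_{\rm or}|\le c_2h\}$ would have $\mathbb Q$-probability at least $0.99-o(1)$, and hence $\mathbb Q_h$-probability at least $0.74-o(1)$. The replacement does not change $\widetilde\beta$. With probability at least $0.73-o(1)$, $\widetilde\beta$ would then be within $c_2h$ of both $\Phi(\wh\Sigma,0)$ and $\Phi(\wh\Sigma,h)$. This is a contradiction. \qed

\end{document}
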